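\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\sd}{\mathbin\triangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Supersaturation and approximate large sets in Johnson graphs}
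\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how few edges a family of given size can span in the Johnson graph $J(n,k)$, where $k\le n/2$.
If a $(k-1)$-set lies in $\lambda$ members of the family on average, then the family has average degree at least $k(\lambda-1)$.
We show that the minimum is $k(\lambda-1+o(1))$ whenever $\lambda\to\infty$, however slowly and uniformly in $n$ and $k$.
In this range, this closes the gap between the Johnson bound and the construction of Graham and Sloane.
We also partition all $k$-sets into families that are designs up to an error of $o(\sqrt\lambda)$ in root mean square.
For two parts we reduce the error to $O(n^{1/3})$, which gives an approximate form of Hartman's halving conjecture in strength $k-1$ and determines the second-order term of the maximum cut of every Johnson graph.
The case of bounded $\lambda$ remains open.
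\end{abstract}

\section{Introduction}

A classical bound of Johnson \cite{Johnson} says that a family of $k$-subsets of $[n]$, no two of which share $k-1$ elements, has density at most $1/(n-k+1)$.
Such a family is a stable set in the \emph{Johnson graph} $J(n,k)$, in which two $k$-sets are adjacent when they share $k-1$ elements.
Johnson's counting argument also says how many edges a larger family must span.
Throughout we put
\[
 N=n-k+1,
\]
and we define the \emph{index} of a family $\cF$ of $k$-sets to be $\lambda=N|\cF|/\binom nk$.
This is the average number of members of $\cF$ containing a $(k-1)$-set.
By convexity, the subgraph of $J(n,k)$ induced by $\cF$ has average degree at least
\begin{equation}\label{eq:johnson}
 k(\lambda-1).
\end{equation}
The \emph{supersaturation problem} asks for the true minimum.
Since $J(n,k)$ and $J(n,n-k)$ are isomorphic, it is enough to consider $k\le n/2$.

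For $\lambda=o(n)$, a random family has average degree about $k\lambda$, so what is at stake is the saving of $k$ in \eqref{eq:johnson}.
Graham and Sloane \cite{GS} sorted the $k$-sets by the sum of their elements modulo $n$.
Unions of their classes save about $k(1-k/n)$.
This answers the question when $k=o(n)$, but when $k=n/2$ it achieves only half of the saving that \eqref{eq:johnson} allows.
For stable sets, the same factor of two is a well-known gap in the theory of constant weight codes.
It is also the gap between the bounds on the logarithm of the number of matroids discussed by Bansal, Pendavingh and van der Pol \cite[Section 7.1]{BPP}.

Equality holds in \eqref{eq:johnson} exactly when $\cF$ is a $(k-1)$-design, that is, when all $(k-1)$-sets lie in equally many members.
A partition of all $k$-sets into $t$-designs of equal size is called a \emph{large set}.
Hartman's halving conjecture \cite{Hartman} predicts that a large set with two parts exists whenever the divisibility conditions allow it, and Ajoodani-Namini \cite{AN} proved this for $t=2$.
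For $t=k-1$, large sets were constructed by Teirlinck \cite{Teirlinck} and Keevash \cite{Keevash} when $n$ is sufficiently large in terms of $k$.
The probabilistic theorem of Lovett, Rao and Vardy \cite{LRV} instead needs $k$ to exceed a constant multiple of $t$.
None of these results reaches $t=k-1$ with $k$ proportional to $n$, although the conjecture does: it includes $k=2^s-1$ and $n=2k$ for every $s$.

To measure how far a colouring $\varphi$ of the $k$-sets with $q$ colours is from a large set, let $\deg_c(Y)$ be the number of $k$-sets of colour $c$ containing the $(k-1)$-set $Y$.
We define the \emph{discrepancy} of $\varphi$ by
\[
 \disc(\varphi)=\EE_Y\sum_c\Bigl(\deg_c(Y)-\frac Nq\Bigr)^2,
\]
where $Y$ is uniformly random.
When $q\ge2$ and $k$ is proportional to $n$, random colourings and Graham--Sloane colourings both have discrepancy of order $N$ (\,Example~\ref{ex:GS}).
General theorems of discrepancy theory \cite{BF,Banaszczyk} do not improve on this, as the errors they guarantee are of order at least $\sqrt k$.
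Our first main theorem passes this square-root barrier, and solves the supersaturation problem asymptotically, as soon as the index is large.

\begin{maintheorem}\label{thm:A}
For every $\varepsilon>0$ there is a constant $\lambda_0$ such that the following hold for all $n$ and $k$ with $1\le k\le n/2$.
\begin{enumerate}
 \item Let $m\le\binom nk$ be an integer such that $\lambda=Nm/\binom nk$ is at least $\lambda_0$. Then the least number $e(n,k,m)$ of edges spanned by $m$ vertices of $J(n,k)$ satisfies
 \[
  \frac{km}{2}(\lambda-1)\le e(n,k,m)\le\frac{km}{2}(\lambda-1+\varepsilon).
 \]
 \item For every positive integer $q\le N/\lambda_0$, the $k$-subsets of $[n]$ have a $q$-colouring of discrepancy at most $\varepsilon N$.
\end{enumerate}
\end{maintheorem}

The constant $\lambda_0$ does not depend on $n$ or $k$.
Thus part~1 already applies to families a constant factor larger than Johnson's bound.
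By Lemma~\ref{lem:edges}, part~2 says that for $q=o(n)$ the least number of monochromatic edges in a $q$-colouring of $J(n,k)$ is $\frac k2\binom nk(N/q-1+o(1))$.
The lower bound here is the eigenvalue bound for the maximum $q$-cut \cite{MP,DS}, which is therefore sharp to second order.

For two colours we obtain a power saving.

\begin{maintheorem}\label{thm:B}
For $1\le k\le n/2$, the $k$-subsets of $[n]$ have a $2$-colouring of discrepancy $O(n^{2/3})$, with an absolute implied constant.
Consequently the maximum cut of $J(n,k)$ has size
\[
 \frac k4\binom nk\bigl(n-k+1-O(n^{-1/3})\bigr).
\]
\end{maintheorem}

Both theorems are asymptotic.
We do not construct exact large sets, so Hartman's conjecture itself remains open.
We also do not settle the supersaturation problem for any fixed $\lambda$, and we obtain no new bound for stable sets or for the number of matroids (see Remark~\ref{rem:limit}).

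The proofs take place on the Boolean cube, and Section~\ref{s:reductions} contains the reductions needed to return to Johnson graphs.
The main construction is in Section~\ref{s:cubes}.
We add up many copies of a small colouring, and use a few spare elements to cancel part of the resulting error.
The colouring rule must then change whenever the error crosses a threshold, and in general these changes cost far more than they gain.
We show that they cost almost nothing if each copy is accompanied by a mirror image.
One step of this construction proves Theorem~\ref{thm:B}, and iterating it proves Theorem~\ref{thm:A}; we complete both deductions in Section~\ref{s:main}.

\section{Discrepancy in Johnson graphs}\label{s:reductions}

\subsection{Degrees and edges}

For a family $\cF$ of $k$-sets, let $\deg_\cF(Y)$ be the number of its members containing the $(k-1)$-set $Y$.
For uniformly random $Y$, the mean of $\deg_\cF(Y)$ is the index of $\cF$.
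We write $\var(\cF)$ for its variance.

\begin{lemma}\label{lem:edges}
A nonempty family $\cF$ of index $\lambda$ spans exactly
\[
 \frac{k|\cF|}{2}\Bigl(\lambda-1+\frac{\var(\cF)}{\lambda}\Bigr)
\]
edges of $J(n,k)$.
A $q$-colouring $\varphi$ has exactly
\[
 \frac k2\binom nk\Bigl(\frac Nq-1+\frac{\disc(\varphi)}{N}\Bigr)
\]
monochromatic edges.
\end{lemma}

\begin{proof}
The ends of an edge contain a unique common $(k-1)$-set.
Hence $\cF$ spans
\[
 \sum_Y\binom{\deg_\cF(Y)}2=\frac12\binom n{k-1}\bigl(\var(\cF)+\lambda^2-\lambda\bigr)
\]
edges, and $\lambda\binom n{k-1}=k|\cF|$.
The second formula follows in the same way from $\sum_c\deg_c(Y)=N$ and $\EE_Y\sum_c\deg_c(Y)^2=\disc(\varphi)+N^2/q$.
\end{proof}

\begin{example}\label{ex:GS}
A uniformly random $q$-colouring has expected discrepancy $N(1-1/q)$.
Now suppose that $q$ divides $n$, and colour each $k$-set by its sum modulo $q$, as in \cite{GS}.
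Up to order, the numbers $\deg_c(Y)$ count the elements of $[n]\setminus Y$ in each residue class.
These counts are hypergeometric, so the discrepancy is
\[
 N\Bigl(1-\frac1q\Bigr)\frac{k-1}{n-1}.
\]
\end{example}

\begin{remark}
Discrepancy $o(N)$ is impossible when $k$ is appreciably larger than $n/2$.
For $k<n$, count monochromatic edges by Lemma~\ref{lem:edges} both before and after replacing each set by its complement.
As the second discrepancy is nonnegative, we obtain $\disc(\varphi)\ge N(1-1/q)(2k-n)/k$.
\end{remark}

\subsection{Three reductions}

Let $y_1,\dots,y_z$ be vectors in a Euclidean space, and let $G$ be a uniformly random $g$-subset of $[z]$.
We will repeatedly use the inequality
\begin{equation}\label{eq:sampling}
 \EE\Bigl\|\sum_{i\in G}y_i-\frac gz\sum_{i=1}^zy_i\Bigr\|^2\le\frac{\min(g,z-g)}{z}\sum_{i=1}^z\|y_i\|^2 .
\end{equation}
It is trivial for $g\in\{0,z\}$.
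Otherwise, the variance formula for sampling without replacement evaluates the left side as $\frac{g(z-g)}{z(z-1)}\sum_i\|y_i-\bar y\|^2$, where $\bar y$ is the mean of the $y_i$, and $\max(g,z-g)\le z-1$.

The first reduction changes the size of a family.

\begin{lemma}\label{lem:resize}
Let $\cF$ have index $\mu$, let $0\le m\le\binom nk$ be an integer, and put $\lambda=Nm/\binom nk$.
There is a family $\cF'$ of size $m$ with $\var(\cF')\le\var(\cF)+|\mu-\lambda|$.
\end{lemma}

\begin{proof}
Suppose that $\mu>\lambda$, and let $\cF'$ be a uniformly random subfamily of size $m$.
For fixed $Y$, the mean of $\deg_{\cF'}(Y)$ is $(\lambda/\mu)\deg_\cF(Y)$.
By \eqref{eq:sampling}, its variance is at most $(1-\lambda/\mu)\deg_\cF(Y)$.
Averaging over $Y$ gives $\EE\var(\cF')\le(\lambda/\mu)^2\var(\cF)+\mu-\lambda$.
If $\mu<\lambda$, apply this to the family of $k$-sets not in $\cF$, which has the same variance.
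\end{proof}

The second shows that it is enough to find one good colouring with many colours.

\begin{lemma}\label{lem:merge}
Suppose that the $k$-subsets of $[n]$ have a $q'$-colouring of discrepancy at most $\eta N$, and that $N/q'\le b$.
\begin{enumerate}
 \item For every $q\ge1$, there is a $q$-colouring of discrepancy at most $\eta N+qb^2$.
 \item For every real $\lambda\in[0,N]$, there is a family $\cF$ with $\EE_Y(\deg_\cF(Y)-\lambda)^2\le\eta\lambda+b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the floor or the ceiling of $\lambda q'/N$, and let $\cF$ be the union of a uniformly random set of $g$ colour classes.
For fixed $Y$, the mean of $\deg_\cF(Y)$ is $gN/q'$, which is within $b$ of $\lambda$.
Applying \eqref{eq:sampling} to the numbers $\deg_c(Y)-N/q'$ gives
\[
 \EE_\cF\EE_Y(\deg_\cF(Y)-\lambda)^2\le\frac g{q'}\,\eta N+b^2 .
\]
Taking the floor proves part~2.
For part~1, split the $q'$ colours at random into $q$ groups whose sizes differ by at most one, and add up this inequality over the groups with $\lambda=N/q$.
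\end{proof}

The third passes from the cube $Q_\nu$ of all subsets of $[\nu]$ to a Johnson graph.
For a colouring $\Phi\colon Q_\nu\to[q]$, put
\[
 v_\Phi(Y)=\sum_{x\notin Y}\Bigl(e_{\Phi(Y\cup\{x\})}-\frac1q\mathbf 1\Bigr)\in\RR^q ,
\]
where $e_1,\dots,e_q$ is the standard basis and $\mathbf 1$ is its sum.
Unless stated otherwise, expectations on a cube are taken with respect to the uniform measure.

\begin{lemma}\label{lem:transfer}
Let $1\le k\le n/2$, and let $\nu=2N+r$, where $r$ is a positive integer with $r^2\ge2\nu$.
For every $\Phi\colon Q_\nu\to[q]$, the $k$-subsets of $[n]$ have a $q$-colouring of discrepancy at most $2\,\EE\|v_\Phi\|^2+r$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, a random $Y\in Q_\nu$ satisfies $N\le|Y|\le N+r$ with probability at least $1-\nu/r^2\ge1/2$.
Hence there is a $w$ in this range such that the mean of $\|v_\Phi(Y)\|^2$ over all $w$-sets is at most $2\,\EE\|v_\Phi\|^2$.
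Put $z=\nu-w$.
Then $N\le z\le N+r$, and $w\ge N\ge k-1$.

Choose a uniformly random partition $[\nu]=I\sqcup D\sqcup V$ with $|I|=w-k+1$ and $|D|=z-N$, so that $|V|=n$.
Give each $k$-subset $X$ of $V$ the colour $\Phi(X\cup I)$.
If $Y_0$ is a uniformly random $(k-1)$-subset of $V$, then $Y=Y_0\cup I$ is a uniformly random $w$-set.
Given $Y$, the set $V\setminus Y_0$ is a uniformly random $N$-subset of $[\nu]\setminus Y$.
The vector $(\deg_c(Y_0)-N/q)_c$ is therefore the sum of $N$ randomly chosen terms among the $z$ terms of $v_\Phi(Y)$.
Each term has norm at most $1$, so by \eqref{eq:sampling} the expected squared norm of this vector, given $Y$, is at most $(N/z)^2\|v_\Phi(Y)\|^2+z-N$.
Thus the expected discrepancy satisfies the stated bound.
\end{proof}

\section{Balanced colourings of cubes}\label{s:cubes}

In this section we fix $\Gamma=\FF_2^t$ with $t\ge1$, and colourings take values in $\Gamma$.
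The letter $\chi$ always denotes a nontrivial character $\Gamma\to\{\pm1\}$.
For $\varphi\colon Q_b\to\Gamma$, the \emph{label} of $x\in[b]$ at $Y\in Q_b$ is
\[
 \partial_x\varphi(Y)=\varphi(Y\sd\{x\})+\varphi(Y).
\]
We measure separately how unevenly the labels are distributed above and below $Y$.

\begin{definition}
The \emph{upper} and \emph{lower imbalances} of $\varphi\colon Q_b\to\Gamma$ are
\[
 u^+_\chi(\varphi;Y)=\sum_{x\notin Y}\chi(\partial_x\varphi(Y)),\qquad
 u^-_\chi(\varphi;Y)=\sum_{x\in Y}\chi(\partial_x\varphi(Y)).
\]
We call $\varphi$ \emph{centred} if all of these have mean zero.
We put
\[
 \cE_\chi(\varphi)=\frac1b\,\EE\bigl[(u^+_\chi)^2+(u^-_\chi)^2\bigr],\qquad
 \cE^*_\chi(\varphi)=\frac1{2b}\,\EE\bigl[(u^+_\chi-u^-_\chi)^2\bigr],
\]
and we call $\cE(\varphi)=\sum_\chi\cE_\chi(\varphi)$ the \emph{energy} of $\varphi$.
\end{definition}

Given colourings $\varphi_i$ on disjoint ground sets $B_i$, their \emph{direct sum} is the colouring $X\mapsto\sum_i\varphi_i(X\cap B_i)$.
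Each imbalance of a direct sum is the sum of the corresponding imbalances of the $\varphi_i$, and these summands are independent.

\begin{example}\label{ex:pair}
Let $\Gamma=\FF_2$, and let $\psi\colon Q_2\to\Gamma$ take the value $1$ on $\{2\}$ only.
This is a bent function of two variables in the sense of Rothaus \cite{Rothaus}.
Its imbalances are as follows.
\[
\begin{array}{c|cccc}
 Y&\varnothing&\{1\}&\{2\}&\{1,2\}\\ \hline
 u^+_\chi&0&1&-1&0\\
 u^-_\chi&0&1&-1&0
\end{array}
\]
Thus $\psi$ is centred and $\cE_\chi(\psi)=1/2$, whereas $\cE^*_\chi(\psi)=0$.
\end{example}

The rest of the section is devoted to the following statement.

\begin{theorem}\label{thm:energy}
For every $\varepsilon>0$, there are $b\ge1$ and $\varphi\colon Q_b\to\Gamma$ with $\cE(\varphi)\le\varepsilon$.
\end{theorem}

We will use two operations on colourings.
The first replaces $\cE_\chi$ by $\cE^*_\chi$ for at least half of the characters (Proposition~\ref{prop:cancel}).
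The second makes $\cE^*_\chi$ at most half of the original $\cE_\chi$, without increasing the latter (Lemma~\ref{lem:twist}).

\subsection{Mirror images and cancellation}

Fix a nonzero $h\in\Gamma$, and let $\cX$ be the set of characters with $\chi(h)=-1$.

\begin{proposition}\label{prop:cancel}
Let $\psi\colon Q_b\to\Gamma$ be centred.
For every sufficiently large $\nu$, there is a colouring $\Phi\colon Q_\nu\to\Gamma$ such that
\[
 \cE_\chi(\Phi)^{1/2}\le
 \begin{cases}
  \cE^*_\chi(\psi)^{1/2}+O(\nu^{-1/6})&\text{if }\chi\in\cX,\\
  \cE_\chi(\psi)^{1/2}+O(\nu^{-1/6})&\text{if }\chi\notin\cX.
 \end{cases}
\]
The implied constants depend only on $b$ and $\Gamma$.
\end{proposition}

The colouring $\Phi$ will depend on the \emph{total imbalance}, which for a colouring $\psi$ we define to be
\[
 s(\psi;Y)=\bigl(u^+_\chi(\psi;Y)+u^-_\chi(\psi;Y)\bigr)_{\chi\in\cX}\in\ZZ^\cX .
\]
We therefore sort the terms of each imbalance by their effect on $s$.
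For $\chi\in\cX$ and $\delta\in\ZZ^\cX$, let $J^+_{\chi,\delta}(\psi;Y)$ be the sum of $\chi(\partial_x\psi(Y))$ over those $x\notin Y$ for which
\[
 s(\psi;Y\sd\{x\})-s(\psi;Y)=\delta .
\]
Define $J^-_{\chi,\delta}(\psi;Y)$ in the same way using $x\in Y$.
Then $u^\pm_\chi=\sum_\delta J^\pm_{\chi,\delta}$.
Changing one element affects only one summand of a direct sum, so the functions $J^\pm_{\chi,\delta}$ are additive under direct sums.

\begin{definition}
The \emph{mirror image} of $\psi\colon Q_b\to\Gamma$ is the colouring $\psi^\dagger(X)=\psi([b]\setminus X)+|X|\,h$.
\end{definition}

\begin{lemma}\label{lem:mirror}
The colourings $\psi$ and $\psi^\dagger$ have the same values of $\cE_\chi$ and of $\cE^*_\chi$, and $\psi^\dagger$ is centred if $\psi$ is.
For all $\chi\in\cX$ and $\delta\in\ZZ^\cX$, and for either sign,
\[
 \EE J^\pm_{\chi,\delta}(\psi;Y)+\EE J^\pm_{\chi,\delta}(\psi^\dagger;Y)=0 .
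\]
\end{lemma}

\begin{proof}
Write $Y^c=[b]\setminus Y$.
We have $\partial_x\psi^\dagger(Y^c)=\partial_x\psi(Y)+h$, and hence
\[
 u^\pm_\chi(\psi^\dagger;Y^c)=\chi(h)\,u^\mp_\chi(\psi;Y).
\]
This proves the first sentence.
It also shows that $s(\psi^\dagger;Y^c)=-s(\psi;Y)$.

Now fix $x$, and consider the bijection $Y\mapsto Y'=(Y\sd\{x\})^c$ of $Q_b$.
We have $x\in Y'$ if and only if $x\in Y$.
Since $Y'\sd\{x\}=Y^c$, we also have
\[
 s(\psi^\dagger;Y'\sd\{x\})-s(\psi^\dagger;Y')=s(\psi;Y\sd\{x\})-s(\psi;Y).
\]
Thus $x$ contributes to $J^\pm_{\chi,\delta}(\psi;Y)$ exactly when it contributes to $J^\pm_{\chi,\delta}(\psi^\dagger;Y')$.
The two contributions have opposite signs, because $\partial_x\psi^\dagger(Y')=\partial_x\psi(Y)+h$ and $\chi(h)=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
We call a function $Z$ on $Q_\nu$ \emph{negligible} if $\EE Z^2=O(\nu^{2/3})$, and we write $|w|$ for the maximum norm of a vector $w$.
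Let $R$ be a set of representatives for the cosets of $\{0,h\}$ in $\Gamma$, and put
\[
 a=\lfloor\nu^{2/3}\rfloor,\qquad P=\lfloor\nu^{1/3}\rfloor .
\]
Divide $[\nu]$ into sets $A_c$ of size $a$, one for each $c\in R$, together with $2M$ \emph{blocks} of size $b$ and fewer than $2b$ further elements.
Our colouring will ignore the further elements, so they contribute $O(1)$ to each imbalance.
Let $A$ be the union of the sets $A_c$.

Let $\Psi$ be the direct sum of $M$ copies of $\psi$ and $M$ copies of $\psi^\dagger$, placed on the blocks.
Write $U^\pm_\chi$, $S$ and $J^\pm_{\chi,\delta}$ for the functions $u^\pm_\chi$, $s$ and $J^\pm_{\chi,\delta}$ of $\Psi$.
We regard these, and $\Psi$ itself, as functions on $Q_\nu$ that depend only on the blocks.
Changing one element changes $S$ by a vector in $\Delta=\{-2b,\dots,2b\}^\cX$, a set of size $O(1)$.
Each coordinate of $S$, and each $J^\pm_{\chi,\delta}$, is a sum of $O(\nu)$ independent bounded variables.
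Each has mean zero by Lemma~\ref{lem:mirror}, so
\begin{equation}\label{eq:moments}
 \EE|S|^4=O(\nu^2),\qquad \EE(J^\pm_{\chi,\delta})^2=O(\nu).
\end{equation}

We next put an adjustable colouring on $A$.
For $j\in\{0,\dots,a\}^R$, let $\ell_j(x)=c+h$ if $x$ is one of the first $j_c$ elements of $A_c$, and let $\ell_j(x)=c$ for the other elements of $A_c$.
Put
\[
 \Lambda_j(X)=\sum_{x\in X\cap A}\ell_j(x),\qquad T_\chi(j)=\sum_{x\in A}\chi(\ell_j(x)).
\]
For any $j$, $j'$ and $X$, we have $\Lambda_j(X)+\Lambda_{j'}(X)\in\{0,h\}$.
If $\chi\notin\cX$, then $\chi$ is a nontrivial character of $\Gamma/\{0,h\}$, and so $T_\chi(j)=a\sum_{c\in R}\chi(c)=0$.
The remaining values $T_\chi(j)$ can be prescribed.

\begin{claim}\label{cl:tune}
For every $w\in\ZZ^\cX$, there is a vector $j(w)\in\{0,\dots,a\}^R$ such that
\[
 |T_\chi(j(w))+w_\chi|\le|R|+|w|^2/a\qquad\text{for all }\chi\in\cX .
\]
\end{claim}

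\begin{proof}
For $\chi\in\cX$ we have $T_\chi(j)=\sum_{c\in R}\chi(c)(a-2j_c)$.
The matrix $H=(\chi(c))_{\chi\in\cX,\,c\in R}$ is square.
Its rows are orthogonal, because the product of two distinct members of $\cX$ is a nontrivial character of $\Gamma/\{0,h\}$.
Hence $H^{-1}=H^{\mathsf T}/|R|$, and $y=-H^{-1}w$ satisfies $|y|\le|w|$.
If $|w|\le a$, choose each $j_c$ so that $a-2j_c$ is within $1$ of $y_c$; the error is then at most $|R|$.
If $|w|>a$, take $j_c=\lfloor a/2\rfloor$; the error is then at most $|R|+|w|\le|R|+|w|^2/a$.
\end{proof}

We round $S$ on a shifted grid, as in the shifting technique of Hochbaum and Maass \cite{HM}.
For $\theta\in\{0,\dots,P-1\}$, let $\rho_\theta$ round each coordinate of a vector down to $\theta+P\ZZ$.
Define
\[
 j_X=j\bigl(\rho_\theta(S(X))\bigr),\qquad \Phi(X)=\Psi(X)+\Lambda_{j_X}(X).
\]
We will choose $\theta$ below.
We compute the contributions of $A$ and of the blocks to $u^\pm_\chi(\Phi;Y)$ in turn.

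First let $x\in A$.
Changing $x$ does not affect $S$, so $\partial_x\Phi(Y)=\ell_{j_Y}(x)$.
Condition on $Y\setminus A$, which determines $j_Y$.
Each element of $A$ still lies in $Y$ independently with probability $1/2$.
The contribution of $A$ to either imbalance therefore has conditional mean $T_\chi(j_Y)/2$ and conditional variance $|A|/4=O(\nu^{2/3})$.
If $\chi\notin\cX$, it is thus negligible.
If $\chi\in\cX$, then Claim~\ref{cl:tune} and the bound $|\rho_\theta(S)-S|\le P$ give
\[
 T_\chi(j_Y)=-S_\chi(Y)+O\bigl(P+|S(Y)|^2/a\bigr).
\]
By \eqref{eq:moments}, the error term has second moment $O(P^2+\nu^2/a^2)=O(\nu^{2/3})$.
So for $\chi\in\cX$, the contribution of $A$ is $-S_\chi/2$ up to a negligible function.
These estimates hold for every $\theta$.

Now let $x$ lie in a block, and put $\delta=S(Y\sd\{x\})-S(Y)$.
Then
\[
 \partial_x\Phi(Y)=\partial_x\Psi(Y)+\bigl(\Lambda_{j(\rho_\theta(S(Y)+\delta))}(Y)+\Lambda_{j_Y}(Y)\bigr).
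\]
The bracketed term lies in $\{0,h\}$, and it depends on $x$ only through $\delta$.
If $\chi\notin\cX$, the contribution of the blocks is therefore exactly $U^\pm_\chi$.
If $\chi\in\cX$, it is obtained from $U^\pm_\chi=\sum_{\delta\in\Delta}J^\pm_{\chi,\delta}$ by changing the signs of some summands.

Let $W_\theta$ be the set of $Y$ such that $\rho_\theta(S(Y)+\delta)\ne\rho_\theta(S(Y))$ for some $\delta\in\Delta$.
Outside $W_\theta$ no signs are changed.
So the contribution of the blocks differs from $U^\pm_\chi$ by at most
\[
 Z_\theta=2\cdot\mathbf 1_{W_\theta}\sum_{\chi'\in\cX}\sum_{\delta\in\Delta}\bigl(|J^+_{\chi',\delta}|+|J^-_{\chi',\delta}|\bigr).
\]
If $Y\in W_\theta$, then one of the intervals $(S_{\chi'}(Y)-2b,\,S_{\chi'}(Y)+2b]$ meets $\theta+P\ZZ$.
For fixed $Y$, this happens for at most $4b|\cX|$ values of $\theta$.
The double sum does not depend on $\theta$, and by \eqref{eq:moments} its second moment is $O(\nu)$.
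Hence the average of $\EE Z_\theta^2$ over $\theta$ is $O(\nu/P)=O(\nu^{2/3})$.
We fix a $\theta$ for which $Z_\theta$ is negligible.

Recall that $S_\chi=U^+_\chi+U^-_\chi$.
Adding the contributions, we find that up to negligible functions
\[
 u^\pm_\chi(\Phi;\cdot)=
 \begin{cases}
  \pm\tfrac12(U^+_\chi-U^-_\chi)&\text{if }\chi\in\cX,\\
  U^\pm_\chi&\text{if }\chi\notin\cX.
 \end{cases}
\]
The $2M$ blocks are independent and centred, and $2Mb\le\nu$.
By Lemma~\ref{lem:mirror}, it follows that
\[
 \tfrac12\,\EE(U^+_\chi-U^-_\chi)^2\le\nu\,\cE^*_\chi(\psi),\qquad
 \EE\bigl[(U^+_\chi)^2+(U^-_\chi)^2\bigr]\le\nu\,\cE_\chi(\psi).
\]
The proposition now follows from the triangle inequality in $L^2$, after division by $\sqrt\nu$.
\end{proof}

\begin{remark}
The mirror images are needed for the second estimate in \eqref{eq:moments}.
Without them, $J^\pm_{\chi,\delta}$ can have mean of order $\nu$ even when $U^\pm_\chi$ has mean zero.
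Our bound on $\EE Z_\theta^2$ would then be $O(\nu^2/P)$, which is larger than the quantity being reduced.
\end{remark}

\subsection{Twisting the layers}

For $\chi\in\cX$, the upper and lower imbalances of the colouring just constructed are nearly opposite.
Repeating the construction at once would therefore gain nothing for these characters.
We first remove this correlation by shifting the colours on each layer of the cube.

\begin{lemma}\label{lem:twist}
For every $\varphi\colon Q_b\to\Gamma$, there is a centred colouring $\psi$ of $Q_{|\Gamma|^2b}$ such that
\[
 \cE_\chi(\psi)\le\cE_\chi(\varphi)\quad\text{and}\quad\cE^*_\chi(\psi)\le\tfrac12\cE_\chi(\varphi)\qquad\text{for all }\chi .
\]
\end{lemma}

\begin{proof}
For $\gamma=(\gamma_0,\gamma_1)\in\Gamma^2$, with subscripts read modulo $2$, define
\[
 \varphi^\gamma(X)=\varphi(X)+\sum_{i=0}^{|X|-1}\gamma_i .
\]
Then
\[
 u^+_\chi(\varphi^\gamma;Y)=\chi(\gamma_{|Y|})\,u^+_\chi(\varphi;Y),\qquad
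 u^-_\chi(\varphi^\gamma;Y)=\chi(\gamma_{|Y|-1})\,u^-_\chi(\varphi;Y).
\]
For fixed $Y$ and uniformly random $\gamma$, the two signs appearing here are independent and uniform.

Let $\psi$ be the direct sum of all $|\Gamma|^2$ colourings $\varphi^\gamma$.
The means of the imbalances cancel when summed over $\gamma$, so $\psi$ is centred.
If a sum of independent variables has mean zero, then its second moment is at most the sum of their second moments.
Applied to $u^+_\chi$ and $u^-_\chi$, this gives the first inequality.
Applied to their difference, it gives
\[
 \EE\bigl(u^+_\chi(\psi;\cdot)-u^-_\chi(\psi;\cdot)\bigr)^2
 \le\sum_\gamma\EE\bigl(u^+_\chi(\varphi^\gamma;\cdot)-u^-_\chi(\varphi^\gamma;\cdot)\bigr)^2
 =|\Gamma|^2b\,\cE_\chi(\varphi),
\]
since the cross terms cancel.
This is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Let $\kappa$ be the infimum of the energies of all $\Gamma$-colourings of cubes of positive dimension, and let $\varphi$ be any such colouring.
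Each character $\chi$ takes the value $-1$ on at least half of the nonzero elements of $\Gamma$.
We may therefore choose $h\ne0$ so that $\sum_{\chi\in\cX}\cE_\chi(\varphi)\ge\cE(\varphi)/2$.
Apply Lemma~\ref{lem:twist} to $\varphi$, and then apply Proposition~\ref{prop:cancel} with this $h$.
Letting $\nu\to\infty$, we obtain
\[
 \kappa\le\sum_{\chi\notin\cX}\cE_\chi(\varphi)+\frac12\sum_{\chi\in\cX}\cE_\chi(\varphi)\le\frac34\,\cE(\varphi).
\]
As $\varphi$ was arbitrary, $\kappa\le3\kappa/4$, and so $\kappa=0$.
\end{proof}

\section{Approximate large sets from cube colourings}\label{s:main}

\subsection{Two colours}

Example~\ref{ex:pair} allows us to cancel almost all of the energy in one step.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $n$, and hence $N$, is large.
Put $r=\lceil3\sqrt N\rceil$ and $\nu=2N+r$, so that $r^2\ge2\nu$.
Apply Proposition~\ref{prop:cancel} with $\Gamma=\FF_2$ and $h=1$ to the colouring of Example~\ref{ex:pair}.
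This gives $\Phi\colon Q_\nu\to\FF_2$ with $\cE_\chi(\Phi)=O(\nu^{-1/3})$.
As $\|v_\Phi(Y)\|^2=u^+_\chi(\Phi;Y)^2/2$, we have $\EE\|v_\Phi\|^2=O(\nu^{2/3})$.
Lemma~\ref{lem:transfer} now yields a $2$-colouring of the $k$-sets of discrepancy $O(n^{2/3})$.

The graph $J(n,k)$ has $\frac k2\binom nk(N-1)$ edges.
By Lemma~\ref{lem:edges}, a $2$-colouring $\varphi$ therefore cuts exactly $\frac k4\binom nk\bigl(N-2\disc(\varphi)/N\bigr)$ of them.
This proves the second assertion.
\end{proof}

\subsection{Linearly many colours}

In Theorem~\ref{thm:energy} the number of colours is fixed.
To make it proportional to $n$, we take many blocks and add a coordinate to the colour that records which block has changed.
This is the usual product construction for codes correcting one error, as in Phelps \cite{Phelps}, with the sum of \cite{GS} as the outer check.

\begin{proposition}\label{prop:fine}
For every $\eta>0$ there are constants $b$ and $N_0$ with the following property.
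If $1\le k\le n/2$ and $N\ge N_0$, then for some $q'\ge N/b$ the $k$-subsets of $[n]$ have a $q'$-colouring of discrepancy at most $\eta N$.
\end{proposition}

\begin{proof}
Choose $\Gamma=\FF_2^t$ with $|\Gamma|\ge5/\eta$.
By Theorem~\ref{thm:energy}, there is a colouring $\varphi\colon Q_b\to\Gamma$ with $\cE(\varphi)\le3/4$.
Let $\nu=Lb$ be the least multiple of $b$ that is at least $2N+3\sqrt N$, and put $r=\nu-2N$.
For large $N$ we have $r^2\ge2\nu$ and $r=O(\sqrt N)$.

Split $[\nu]$ into blocks $B_1,\dots,B_L$, each identified with $[b]$, and write $X_i=X\cap B_i$.
Define
\[
 \Phi(X)=\Bigl(\sum_{i=1}^Li\,|X_i|,\ \sum_{i=1}^L\varphi(X_i)\Bigr)\in(\ZZ/L\ZZ)\times\Gamma .
\]
There are $q'=L|\Gamma|\ge N/b$ colours.
Adding an element $x\in B_i$ to $Y$ adds $(i,\partial_x\varphi(Y_i))$ to its colour.
Up to order, the coordinates of $v_\Phi(Y)$ are therefore the deviations from their mean of the numbers
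\[
 d_{i,c}=\bigl|\{x\in B_i\setminus Y:\partial_x\varphi(Y_i)=c\}\bigr|,\qquad i\in[L],\ c\in\Gamma .
\]
Replacing this mean by $b/(2|\Gamma|)$ can only increase the sum of the squared deviations.
Parseval's identity on $\Gamma$ then gives
\[
 \|v_\Phi(Y)\|^2\le\sum_{i=1}^L\sum_{c\in\Gamma}\Bigl(d_{i,c}-\frac b{2|\Gamma|}\Bigr)^2
 =\frac1{|\Gamma|}\sum_{i=1}^L\Bigl(\bigl(|B_i\setminus Y|-\tfrac b2\bigr)^2+\sum_\chi u^+_\chi(\varphi;Y_i)^2\Bigr).
\]
Taking expectations, we obtain
\[
 \EE\|v_\Phi\|^2\le\frac L{|\Gamma|}\Bigl(\frac b4+b\,\cE(\varphi)\Bigr)\le\frac\nu{|\Gamma|}.
\]
By Lemma~\ref{lem:transfer}, the $k$-sets have a $q'$-colouring of discrepancy at most $2\nu/|\Gamma|+r$.
For large $N$ this is at most $5N/|\Gamma|\le\eta N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $b$ and $N_0$ be given by Proposition~\ref{prop:fine} with $\eta=\varepsilon/2$.
Choose a positive $\lambda_0\ge N_0$ such that
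\begin{equation}\label{eq:lambda}
 b^2+\sqrt{\eta\lambda+b^2}\le\eta\lambda\qquad\text{for all }\lambda\ge\lambda_0 .
\end{equation}
In both parts of the theorem the hypothesis forces $N\ge\lambda_0$.
Hence Proposition~\ref{prop:fine} provides a colouring to which Lemma~\ref{lem:merge} applies.

The lower bound in part~1 follows from Lemma~\ref{lem:edges}.
For the upper bound, Lemma~\ref{lem:merge} gives a family $\cF$, of some index $\mu$, with
\[
 \var(\cF)+(\mu-\lambda)^2\le\eta\lambda+b^2 .
\]
By Lemma~\ref{lem:resize} and \eqref{eq:lambda}, there is then a family $\cF'$ of size exactly $m$ with
\[
 \var(\cF')\le\eta\lambda+b^2+\sqrt{\eta\lambda+b^2}\le\varepsilon\lambda .
\]
By Lemma~\ref{lem:edges}, it spans at most $\frac{km}2(\lambda-1+\varepsilon)$ edges.

For part~2, Lemma~\ref{lem:merge} gives a $q$-colouring of discrepancy at most $\eta N+b^2N/\lambda_0$.
By \eqref{eq:lambda}, this is at most $\varepsilon N$.
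\end{proof}

\begin{remark}\label{rem:limit}
Our method needs the index to be large.
Proposition~\ref{prop:cancel} corrects the degree in each colour using spare elements, and these are few only when the fluctuation of that degree is small compared with its mean.
We do not know whether part~1 of Theorem~\ref{thm:A} holds for fixed $\lambda\ge1$ and every $\varepsilon>0$, once $n$ is sufficiently large.
For $\lambda=1$ and $n=2k$, this is a necessary condition for Johnson's bound on stable sets to be asymptotically sharp.
\end{remark}

\end{document}
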